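# A short proof of Carlton's theorem on pairs of elliptic curves with isomorphic $N$-torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli surface of pairs of elliptic curves with isomorphic $N$-torsion has one component for each $\epsilon\in(\mathbb Z/N)^\times$. Carlton proved that the Hecke module of cusp forms on each component is a direct summand of the one for $\epsilon=-1$, with a complement made of forms with complex multiplication. We give a one-page proof for all levels and weights. The embedding is a single generic Hecke operator, and a power of that operator splits it. We also give short proofs of Carlton's results on geometric genera and prime level.

## 1. Statements and previous work

Fix $N\ge1$. Put $A=(\mathbb Z/N)^\times$ and $G=\mathrm{SL}_2(\mathbb Z/N)$. For $x\in A$ let
$$D_x=\mathrm{diag}(1,x),\qquad \theta_x g=D_xgD_x^{-1},\qquad G_x=\{(g,\theta_xg):g\in G\}.$$
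Let $X(N)$ be the compact modular curve of $\Gamma(N)$. The components of the moduli surface are
$$X_\epsilon=G_\epsilon\backslash (X(N)\times X(N)),\qquad \epsilon\in A.$$
Their geometry was studied by Hermann [He] and by Kani and Schanz [KS1, KS2].

Fix weights $k_1,k_2\ge1$ and put $V_i=S_{k_i}(\Gamma(N))$. The space of cusp forms on $X_\epsilon$ is $S_\epsilon=(V_1\otimes V_2)^{G_\epsilon}$. We write $c_m(f)$ and $c_{m_1,m_2}(f)$ for Fourier coefficients with respect to $q=e^{2\pi iz/N}$ in each variable. Let $\Pi$ be the operation that keeps only the terms whose exponents are all prime to $N$, and put $\bar S_\epsilon=\Pi S_\epsilon$.

Throughout, $n,n_1,n_2$ are positive integers prime to $N$. For $\mathbf n=(n_1,n_2)$ put
$$T_{\mathbf n}=T_{n_1}\otimes T_{n_2},\qquad \deg\mathbf n=n_2/n_1\in A .$$
The Hecke algebra $\mathbb T$ is the $\mathbb C$-algebra generated by the $T_{\mathbf n}$ of degree $1$. It acts on each $\bar S_\epsilon$, and an *eigenform* in $\bar S_\epsilon$ means an eigenvector of $\mathbb T$. The *Hecke kernel* is
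$$K_\epsilon=\{f\in\bar S_{-1}:\ T_{\mathbf n}f=0\text{ whenever }\deg\mathbf n=-\epsilon\}.$$

A one-variable eigenform, with $T_n$-eigenvalues $\lambda_n$, has *complex multiplication* (CM) by a nontrivial character $\phi$ of $A$ if $\lambda_n=0$ whenever $\phi(n)\ne1$. The appendix checks that these definitions agree with Carlton's.

The main theorem is the following. All statement numbers from [C1] refer to the arXiv version.

**Theorem 1** (Carlton [C1, 5.6, 5.9, 6.3]). *Let $N,k_1,k_2$ and $\epsilon\in A$ be arbitrary.*

(a) *There is an isomorphism of $\mathbb T$-modules $\bar S_{-1}\cong\bar S_\epsilon\oplus K_\epsilon$.*

(b) *The space $\bar S_\epsilon$ is the direct sum of its $\mathbb T$-eigenspaces, and these are one-dimensional. Hence it is free of rank one over the image of $\mathbb T$ in its endomorphism ring. The space $K_\epsilon$ is spanned by the eigenforms in $\bar S_{-1}$ whose systems of eigenvalues do not occur in $\bar S_\epsilon$.*

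(c) *An eigenform $f\in\bar S_{-1}$ lies in $K_\epsilon$ if and only if there are eigenforms $f_i\in V_i$, both with CM by one character $\phi$ satisfying $\phi(-\epsilon)=-1$, such that*
$$c_{n_1,n_2}(f)=c_{n_1}(f_1)\,c_{n_2}(f_2)\qquad\text{for all }n_1\equiv n_2\pmod N .$$

The next two results concern weight $(2,2)$. Let $p_g(\epsilon)$ be the geometric genus of a desingularization of $X_\epsilon$. When $N=p$ is an odd prime, $\phi$ denotes the Legendre symbol, $\mathcal O$ the ring of integers of $\mathbb Q(\sqrt{-p})$, and $h$ its class number.

**Theorem 2** (cf. [C1, 5.10, 8.4]). *For all $N$ and $\epsilon$ we have $p_g(\epsilon)\le p_g(-1)$. If $N=p$ is prime, then*
$$p_g(-1)-p_g(\epsilon)=\dim K_\epsilon=\begin{cases}h^2&\text{if }p>3,\ p\equiv3\ (\mathrm{mod}\ 4)\text{ and }\phi(-\epsilon)=-1,\\0&\text{otherwise.}\end{cases}$$

**Theorem 3** ([C1, 8.4, 9.1]). *Let $N=p>3$ be prime and $\phi(-\epsilon)=-1$. If $p\equiv1\pmod4$, then $S_2(\Gamma(p))$ contains no CM forms.*

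*If $p\equiv3\pmod4$, its CM forms span a space of dimension $h(p-1)/2$. In this case view $\phi$ as a function on $\mathcal O$ through $\mathcal O/(\sqrt{-p})=\mathbb F_p$. Let $I,J$ run over a set of integral ideals prime to $p$ representing the ideal classes, and put*
$$f_I=\sum_{\mu\in I}\phi(\mu)\,\mu\, q^{\mathrm{Nm}\,\mu/\mathrm{Nm}\,I},\qquad f_{I,J}=\sum_{n_1\equiv n_2\ (p)}c_{n_1}(f_I)c_{n_2}(f_J)\,q_1^{n_1}q_2^{n_2}.$$
*Then the $f_{I,J}$ form a basis of $K_\epsilon$.*

### The previous proof

The only earlier proof of Theorem 1 that I know is Carlton's, which occupies §§3–6 of the arXiv version of [C1]. It develops Hecke theory on each component and on their disjoint union. It then lifts eigenforms from a component to the union and classifies all the lifts (Theorem 5.3). The classification uses Atkin–Lehner theory to find nonzero coefficients with coprime indices (Lemma 5.4).

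His treatment of prime level (§§7–8) uses adelic representations, strong multiplicity one and the classification of representations of $\mathrm{GL}_2(\mathbb Q_p)$. It also uses the character table of $\mathrm{PSL}_2(\mathbb F_p)$ and multiplicity theorems of Ligozat and Hecke.

He proves the genus inequality there for prime powers. For general $N$ he reduces it to a conjecture of Atkin–Lehner type; see [C2] for his method for such problems.

### What is new

The contribution is the proof. We show that one linear combination $t$ of Hecke operators is injective on $\bar S_\epsilon$ and gives
$$\bar S_{-1}=t\bar S_\epsilon\oplus K_\epsilon .$$
Multiplicity one, which Carlton needs in order to obtain the decomposition, becomes a consequence of it. No eigenforms are lifted, no lifts are classified, and no Atkin–Lehner theory is used. The inputs are linear algebra and the textbook facts (F1)–(F3) below.

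The genus inequality, for every $N$, is an instance of Cauchy–Schwarz. At prime level the defect is computed from the trace of a unipotent element. None of the prime-level tools listed above is needed.

The use of Hecke operators between different components is due to Carlton. The nonvanishing step in Lemma 4 is a one-variable version of the argument for his Lemma 5.5. The trace calculation in §4 is classical and underlies Hecke's theorem [H2]; see [G, T] for modern accounts of that theorem.

## 2. Hecke operators

Let $V=S_k(\Gamma(N))$. Let $\Delta_n$ be the set of integer matrices of determinant $n$ that are congruent to $D_n$ modulo $N$. The usual Hecke operator is
$$T_nf=n^{k/2-1}\sum_{\delta\in\Gamma(N)\backslash\Delta_n}f|\delta .$$
We use three standard facts [S, Chapter 3].

* **(F1)** The $T_n$ commute and are simultaneously diagonalizable.
* **(F2)** $c_1(T_nf)=c_n(f)$. Hence $c_{1,1}(T_{\mathbf n}f)=c_{\mathbf n}(f)$ on $V_1\otimes V_2$.
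* **(F3)** For a prime $\ell\nmid N$, the operator $T_\ell^2-T_{\ell^2}$ is $\ell^{k-1}$ times the action of $\mathrm{diag}(\ell^{-1},\ell)\in G$. In particular it is invertible.

If $\gamma,\gamma'\in\mathrm{SL}_2(\mathbb Z)$ lift $g$ and $\theta_ng$, then $\Delta_n\gamma=\gamma'\Delta_n$. Indeed, both sides consist of the integer matrices of determinant $n$ congruent to $D_ng$. Therefore
$$(T_nf)|g=T_n(f|\theta_ng).\tag{1}$$

Put $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\zeta=e^{2\pi i/N}$. The projection of $V$ onto the $\zeta^x$-eigenspace of $u$ is $P_xf=\sum_{m\equiv x}c_m(f)q^m$. Since $\theta_n(u^n)=u$, equation (1) gives
$$T_nP_{nx}=P_xT_n.\tag{2}$$
In particular $\Pi=\sum_{x\in A}P_x$ preserves $V$ and commutes with every $T_n$.

Let $f\in S_\eta$ and $\eta'=\eta/\deg\mathbf n$. By (1),
$$(T_{\mathbf n}f)|(g,\theta_{\eta'}g)=T_{\mathbf n}\bigl(f|(\theta_{n_1}g,\theta_\eta\theta_{n_1}g)\bigr)=T_{\mathbf n}f.$$
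Applying $\Pi$, we obtain
$$T_{\mathbf n}\bar S_\eta\subset\bar S_{\eta/\deg\mathbf n}.\tag{3}$$
Finally, $f$ is fixed by $(u^\eta,u)$, so
$$c_{m_1,m_2}(f)=0\quad\text{unless}\quad m_2\equiv-\eta m_1\pmod N.\tag{4}$$
Thus an element of $\bar S_\eta$ is determined by its coefficients $c_{\mathbf n}$ of degree $-\eta$.

## 3. Proof of Theorem 1

Put $a=-\epsilon$. All the spaces $\bar S_\eta$ lie in $W=\Pi V_1\otimes\Pi V_2$. An eigenform in $\Pi V_i$ has $c_n=\lambda_nc_1$ by (F2), so its $c_1$ is nonzero. By (F1), $W$ therefore has a basis $\mathcal B$ of products $f_1\otimes f_2$ of eigenforms with $c_1(f_i)=1$. Every $T_{\mathbf n}$ is diagonal in this basis.

**Proof of (a).** Let $Z\subset W$ be the common kernel of the $T_{\mathbf n}$ of degree $a$. It is spanned by $\mathcal B\cap Z$. Choose a linear combination $t$ of these operators that kills no element of $\mathcal B\setminus Z$; this only requires avoiding finitely many hyperplanes. Since $t$ is diagonal,
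$$\ker t^j=Z\qquad\text{for all }j\ge1.$$

If $f\in\bar S_\epsilon\cap Z$, then $c_{\mathbf n}(f)=c_{1,1}(T_{\mathbf n}f)=0$ for every $\mathbf n$ of degree $a$. So $\bar S_\epsilon\cap Z=0$ by (4).

Choose $r\ge1$ with $a^r=a^{-1}$. By (3) we have $\mathbb T$-linear maps
$$\bar S_\epsilon\xrightarrow{\ t\ }\bar S_{-1}\xrightarrow{\ t^r\ }\bar S_\epsilon .$$
The composite has kernel $\bar S_\epsilon\cap Z=0$, so it is an automorphism. Hence $t$ is injective on $\bar S_\epsilon$, and
$$\bar S_{-1}=t\bar S_\epsilon\oplus(\bar S_{-1}\cap\ker t^r)=t\bar S_\epsilon\oplus K_\epsilon .\qquad\square$$

**Proof of (b).** The algebra $\mathbb T$ is diagonalizable on $W$, hence on every stable subspace. An eigenform $f\in\bar S_{-1}$ with eigenvalues $\lambda_{\mathbf n}$ satisfies
$$c_{\mathbf n}(f)=\lambda_{\mathbf n}\,c_{1,1}(f)\qquad(\deg\mathbf n=1).\tag{5}$$
These coefficients determine $f$, so the eigenspaces of $\bar S_{-1}$ are lines. By (a), each of these lines lies in exactly one of $t\bar S_\epsilon$ and $K_\epsilon$. This gives (b). $\square$

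Part (c) rests on one observation in one variable.

**Lemma 4.** *Let $f\in V$ be an eigenform with $c_1(f)=1$ and eigenvalues $\lambda_n$. Then $H(f)=\{n\bmod N:\lambda_n\ne0\}$ is a subgroup of $A$ containing all squares.*

*Proof.* Since $c_n(f)=\lambda_n$, we have $H(f)=\{x\in A:P_xf\ne0\}$. If $x\in H(f)$ and $\lambda_n\ne0$, then (2) gives
$$T_nP_{nx}f=\lambda_nP_xf\ne0,$$
so $nx\in H(f)$. The finite set $H(f)$ contains $1$ and is closed under multiplication, so it is a subgroup.

For a prime $\ell\nmid N$, (F3) shows that $\lambda_\ell$ or $\lambda_{\ell^2}$ is nonzero. In either case $\ell^2\in H(f)$. Such primes generate $A$. $\square$

**Proof of (c).** Let $f\in K_\epsilon$ be an eigenform, and let $f_1\otimes f_2$ be any element of $\mathcal B$ that occurs in its expansion. Since the operators are diagonal, $f_1\otimes f_2$ lies in $Z$ and has the same $\mathbb T$-eigenvalues as $f$.

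That $f_1\otimes f_2\in Z$ means that $\lambda_{n_1}(f_1)\lambda_{n_2}(f_2)=0$ whenever $n_2/n_1\equiv a$. Equivalently, $a$ is not in the subgroup $H(f_1)H(f_2)$. Choose a character $\phi$ of $A$ that is trivial on this subgroup and has $\phi(a)\ne1$. Both $f_i$ have CM by $\phi$. Since $\phi$ is trivial on squares, $\phi(a)=-1$. By (5),
$$c_{\mathbf n}(f)=c_{1,1}(f)\,c_{n_1}(f_1)\,c_{n_2}(f_2)\qquad(\deg\mathbf n=1),$$
and we absorb the nonzero constant into $f_1$.

Conversely, let $f_1,f_2,\phi$ be as in (c), so that $f=\sum_{x\in A}P_xf_1\otimes P_xf_2$. If $\deg\mathbf n=a$, then $\phi(n_i)\ne1$ for some $i$. So $T_{n_i}$ kills $f_i$, and by (2) it kills every $P_xf_i$. Hence $T_{\mathbf n}f=0$, and $f\in K_\epsilon$. $\square$

This completes the proof of the main theorem.

## 4. Proof of Theorem 2

From now on $V=S_2(\Gamma(N))$, $\chi$ is its character as a representation of $G$, and $a=-\epsilon$. Holomorphic $2$-forms on a desingularization of a finite quotient of a smooth projective surface are the invariant $2$-forms on that surface (cf. [KS1, Proposition 3.1]). Thus
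$$p_g(\epsilon)=\dim S_\epsilon=\frac1{|G|}\sum_g\chi(g)\chi(\theta_\epsilon g).$$

**The inequality.** The antilinear involution $f^*(z)=\overline{f(-\bar z)}$ of $V$ satisfies
$$(f|g)^*=f^*|\theta_{-1}g,\tag{6}$$
by direct substitution. So $\chi\circ\theta_{-1}=\bar\chi$, and $p_g(\epsilon)=\langle\chi,\chi\circ\theta_a\rangle$. This inner product is real, and the two characters have the same norm. Hence
$$p_g(-1)-p_g(\epsilon)=\frac1{2|G|}\sum_{g\in G}\bigl|\chi(g)-\chi(\theta_ag)\bigr|^2\ \ge 0.\tag{7}$$

**The difference is $\dim K_\epsilon$.** Let $N=p$ be prime. We claim that $\Pi$ is injective on each $S_\eta$. Suppose $f\in S_\eta$ and $\Pi f=0$. By (4), every nonzero coefficient of $f$ has $p\mid m_1$, so $f$ is fixed by $(u,1)$. It is then fixed by all $G_\eta$-conjugates of $(u,1)$, and these generate $G\times1$. But $V^G=S_2(\mathrm{SL}_2(\mathbb Z))=0$, so $f=0$.

Theorem 1(a) now shows that (7) equals $\dim K_\epsilon$.

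**Evaluation.** If $p\le5$, then $V=0$. If $a$ is a square, then $\theta_a$ is inner. In both cases (7) vanishes, so assume that $p\ge7$ and $\phi(a)=-1$.

If $\operatorname{tr}g\ne\pm2$, the algebra $\mathbb F_p[g]$ is $\mathbb F_p\times\mathbb F_p$ or $\mathbb F_{p^2}$, so it contains a matrix $b$ of determinant $a$. Then $D_ab^{-1}\in G$ conjugates $g$ to $\theta_ag$, and $g$ contributes nothing to (7).

The remaining noncentral elements form the four classes of $\pm u$ and $\pm u^a$, each of size $(p^2-1)/2$. The automorphism $\theta_a$ exchanges the classes of $u$ and $u^a$, and $-1$ acts trivially on $V$. Since $|G|=p(p^2-1)$,
$$\dim K_\epsilon=\frac1p\,|\chi(u)-\chi(u^a)|^2.\tag{8}$$

We use Eichler's fixed point formula [FK, V.2.9]. It says that a nontrivial automorphism of a compact Riemann surface of genus at least $2$ acts by pullback on holomorphic differentials with trace $1+\sum\omega/(1-\omega)$. The sum is over the fixed points, and $\omega$ is the derivative there.

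Stabilizers in $G/\{\pm1\}$ of noncuspidal points of $X(p)$ have order at most $3$, so $u$ fixes only cusps. The cusps are the nonzero columns $\pm(x,y)^{\mathsf T}$ over $\mathbb F_p$, and $u$ fixes those with $y=0$. Conjugating by $\mathrm{diag}(x,x^{-1})$ shows that the derivative at such a cusp is $\zeta^{x^{-2}}$. So the derivatives of $u$ are the $\zeta^s$ with $s$ a nonzero square, each occurring once. Those of $u^a$ are the $\zeta^s$ with $s$ a nonsquare.

For a $p$-th root of unity $\omega\ne1$ we have $\omega/(1-\omega)=-\frac1p\sum_{j=1}^pj\omega^j$. Let $\tau=\sum_s\phi(s)\zeta^s$ be the Gauss sum. Then
$$\chi(u)-\chi(u^a)=\sum_{s=1}^{p-1}\phi(s)\frac{\zeta^s}{1-\zeta^s}=\tau B,\qquad B=-\frac1p\sum_{j=1}^{p-1}j\,\phi(j).$$
Since $|\tau|^2=p$, equation (8) gives $\dim K_\epsilon=B^2$. If $p\equiv1\pmod4$, the substitution $j\mapsto p-j$ gives $B=0$. If $p\equiv3\pmod4$, Dirichlet's class number formula says that $B=h$. $\square$

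## 5. Proof of Theorem 3

Let $C\subset V$ be the span of the CM forms. It is the common kernel of the $T_n$ with $\phi(n)=-1$, so it is $G$-stable by (1). Every $T_{\mathbf n}$ of degree $-\epsilon$ kills $C\otimes C$. Hence
$$\Pi\bigl(S_{-1}\cap(C\otimes C)\bigr)\subset K_\epsilon.\tag{9}$$

**The basis.** Let $p\equiv3\pmod4$. By quadratic reciprocity, norms of ideals of $\mathcal O$ are squares modulo $p$. Choose $\nu_I\in\mathbb F_p$ with $\nu_I^2=\mathrm{Nm}\,I$ and $\phi(\nu_I)=1$. For $x\in\mathbb F_p$ put
$$\vartheta_{I,x}=\sum_{\mu\in I,\ \mu\equiv x\nu_I\ (\sqrt{-p})}\mu\,q^{\mathrm{Nm}\,\mu/\mathrm{Nm}\,I}.$$
All exponents in this series are congruent to $x^2$, and $\vartheta_{I,-x}=-\vartheta_{I,x}$. Therefore
$$f_I=\sum_x\phi(x)\vartheta_{I,x},\qquad P_{x^2}f_I=2\phi(x)\vartheta_{I,x},\qquad f_{I,J}=2\sum_x\vartheta_{I,x}\otimes\vartheta_{J,x}.$$

Like Carlton, we use Hecke's theta series [H1]. We need two classical facts about them.

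* For each of the $h$ characters $\psi$ of the ideals prime to $p$ with $\psi((\mu))=\phi(\mu)\mu$, the series
$$f_\psi=\sum_{\mathfrak a}\psi(\mathfrak a)q^{\mathrm{Nm}\,\mathfrak a}=\tfrac12\sum_I\psi(I)^{-1}f_I$$
is an eigenform in $V$. Here $\mathfrak a$ runs over the integral ideals prime to $p$. See also [R, Theorem 3.4].
* For $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, Poisson summation gives
$$\vartheta_{I,x}|w=\frac{-i}{\sqrt p}\sum_y\zeta^{-2xy}\vartheta_{I,y}.\tag{10}$$

Each $f_\psi$ has CM, since its exponents are squares modulo $p$. The $f_\psi$ are also distinct. Indeed, for a split prime $\ell=\mathfrak l\bar{\mathfrak l}$, the coefficients $c_\ell$ and $c_{\ell^2}$ determine the pair $\{\psi(\mathfrak l),\psi(\bar{\mathfrak l})\}$, and $\psi(\mathfrak l)$ is the member whose $h$-th power generates $\mathfrak l^h$. Inert primes are principal, so this determines $\psi$.

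Distinct normalized eigenforms in $\Pi V$ are linearly independent. So the $h$ forms $f_I$ are independent and span the same subspace of $C$ as the $f_\psi$. Applying $P_{x^2}$ shows that $\vartheta_{I,x}\in C$.

The form $f_{I,J}$ is fixed by $(u,u^{-1})$. It is also fixed by $(w,\theta_{-1}w)=(w,-w)$, because by (10) this pair sends $\sum_x\vartheta_{I,x}\otimes\vartheta_{J,x}$ to
$$-\frac1p\sum_{x,y,y'}\zeta^{-2x(y+y')}\vartheta_{I,y}\otimes\vartheta_{J,y'}=-\sum_y\vartheta_{I,y}\otimes\vartheta_{J,-y}=\sum_y\vartheta_{I,y}\otimes\vartheta_{J,y}.$$
These two pairs generate $G_{-1}$. By (9), $f_{I,J}=\Pi f_{I,J}$ lies in $K_\epsilon$.

For $xy\ne0$, formula (10) shows that $P_{y^2}(\vartheta_{I,x}|w)$ is $\vartheta_{I,y}$ times a nonzero constant independent of $I$. A linear relation among the $\vartheta_{I,x}$ for one $x\neq0$ would therefore hold for all $x$, and hence among the $f_I$. So the $h(p-1)/2$ forms $\vartheta_{I,x}$ with $1\le x\le(p-1)/2$ are linearly independent. The $h^2$ forms $f_{I,J}$ are then independent too, and by Theorem 2 they are a basis of $K_\epsilon$.

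**The dimension of $C$.** Let $p>3$ be arbitrary. The involution $*$ commutes with $T_n$, because conjugation by $\mathrm{diag}(1,-1)$ preserves $\Delta_n$. So $C^*=C$.

Let $(e_j)$ be an orthonormal basis of $C$ for a $G$-invariant inner product. The tensor $E=\sum_je_j\otimes e_j^*$ does not depend on the orthonormal basis, so $E\in S_{-1}$ by (6). By (9), $\Pi E\in K_\epsilon$. Recall that $\Pi$ is injective on $S_{-1}$.

If $p\equiv1\pmod4$, then $K_\epsilon=0$, so $E=0$ and $C=0$. If $p\equiv3\pmod4$, then $E$ is a linear combination of the $f_{I,J}$. Since the $e_j^*$ are independent, every $e_j$ lies in the span of the $\vartheta_{I,x}$. Thus $\dim C=h(p-1)/2$. $\square$

## Appendix. Agreement with Carlton's definitions

**Forms.** Carlton defines cusp forms as functions of two variables, invariant under the preimage $\Gamma_\epsilon$ of $G_\epsilon$ in $\mathrm{SL}_2(\mathbb Z)^2$. Choose a basis $(e_j)$ of $V_1$ dual to evaluation at suitable points $z^{(j)}$. Any such form equals $\sum_je_j(z_1)f(z^{(j)},z_2)$, so it lies in $V_1\otimes V_2$. His barred space is the quotient of $S_\epsilon$ by the kernel of $\Pi$, which we identify with $\Pi S_\epsilon$. He defines the Hecke kernel by the description in Theorem 1(b). His $f_I$ agree with ours up to nonzero scalars.

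**Operators.** His $T_{n_1,n_2}:S_\eta\to S_{\eta'}$, where $\eta'=\eta n_1/n_2$, is a sum over left $\Gamma_\eta$-cosets of integer pairs $(\delta_1,\delta_2)$ with $\det\delta_i=n_i$ and $\delta_2\equiv D_\eta\delta_1D_{\eta'}^{-1}$. Each coset contains a pair with $\delta_1\equiv D_{n_1}$, unique up to $\Gamma(N)^2$. The condition on $\delta_2$ then reads $\delta_2\equiv D_{n_2}$. So his operator is $T_{n_1}\otimes T_{n_2}$.

**CM.** Carlton follows Ribet in requiring $\phi(\ell)\lambda_\ell=\lambda_\ell$ only on a set of primes of density one. It is standard that $\phi$ is then quadratic and unramified outside $N$, and that $\phi(n)\lambda_n=\lambda_n$ for all $n$ prime to $N$. This follows by applying Chebotarev's theorem to the attached Galois representations; see [R, §3]. Carlton also uses this equivalence, in the converse part of his proof of Theorem 6.3. Here it serves only to match the two definitions.
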